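\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Highly twisted gluings are virtually Anosov]{Highly twisted gluings of fibered $3$--manifolds are virtually Anosov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed $3$--manifold glued from fibered pieces that satisfy a homological condition, for example from fibered knot exteriors. Outside one degenerate configuration, we prove that if the gluing maps are sufficiently twisted in a common direction, then $M$ has a finite cover with a transitive Anosov flow. We deduce that any two fibered hyperbolic knot exteriors are the JSJ pieces of a homology sphere with such a flow.
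\end{abstract}

\maketitle

\section{Introduction}

A closed $3$--manifold is \emph{virtually Anosov} if one of its finite covers carries a transitive Anosov flow. A \emph{block} is the oriented mapping torus $Y$ of a diffeomorphism $h\colon F\to F$ that is the identity near $\partial F$. Here $F$ is a compact connected oriented surface with $\partial F\neq\emptyset$ and $\chi(F)<0$. Each torus $T\subset\partial Y$ has a homology basis consisting of a boundary circle $\lambda_T$ of $F$ and the suspension $\mu_T$ of a point. Let $V\to Y$ be the plane bundle tangent to the fibers. The block is \emph{admissible} if the Euler class of $V$ vanishes in $H^2(Y;\R)$ and the only linear relation among the $\lambda_T$ in $H_1(Y;\R)$ is $\sum_T\lambda_T=0$. The exterior of every nontrivial fibered knot in $S^3$ is an admissible block.

A \emph{gluing} of blocks is a closed connected manifold obtained by identifying their boundary tori in pairs, by orientation-reversing maps. A pair $T,T'$ is \emph{aligned} if $\lambda_{T'}=\pm\lambda_T$. The \emph{twist} at $T$ is the rational number $k_T$ for which $\mu_T-k_T\lambda_T$ is proportional to $\mu_{T'}$ in the aligned case, and to $\lambda_{T'}$ otherwise.

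\begin{thm}\label{thm:main}
For every finite list of admissible blocks there is $k_0$ with the following property. Let $M$ be a gluing of these blocks whose twists are all $\geq k_0$ or all $\leq -k_0$. Assume that some gluing torus is nonseparating or is not aligned. Then $M$ is virtually Anosov. If $H_1(M;\Z)=0$, then $M$ itself carries a transitive Anosov flow.
\end{thm}

When the blocks are hyperbolic, they are the JSJ pieces of $M$. We give two applications, the first of which needs no cover.

\begin{cor}\label{cor:knots}
Let $Y,Y'$ be the exteriors of nontrivial fibered knots in $S^3$. Glue them so that $\lambda'=\mu-k\lambda$ and $\lambda=\mu'-k'\lambda'$, where $k,k'$ are integers of the same sign. If $|k|$ and $|k'|$ are sufficiently large, then the resulting homology sphere carries a transitive Anosov flow.
\end{cor}

\begin{cor}\label{cor:bundles}
Let $c_1,\ldots,c_n$ be disjoint, essential, pairwise non-isotopic simple closed curves on a closed oriented surface $S$ of genus at least $2$, with $c_1$ nonseparating. Let $f$ be a diffeomorphism of $S$ that is the identity near $\bigcup c_i$. Suppose that on each complementary component, either $f$ is the identity, or $f$ has no eigenvalue $1$ on the first homology of that component capped off by discs. Then the mapping torus of $f\circ T_{c_1}^{k_1}\cdots T_{c_n}^{k_n}$ is virtually Anosov whenever the exponents of the Dehn twists have the same sign and sufficiently large absolute values.
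\end{cor}

A block is \emph{framed} if $V$ is trivial. This includes the exterior of any fibered link in $S^3$ whose fiber has negative Euler characteristic.

\begin{thm}\label{thm:double}
Let $Y$ be a framed block.
\begin{enumerate}
\item Some gluing of two copies of $Y$ carries a transitive Anosov flow.
\item Suppose that $Y$ is the exterior of a fibered hyperbolic knot of genus $g$ in $S^3$. Let $M_k$ be the gluing of two copies of $Y$ with $\lambda'=\lambda$ and $\mu'=k\lambda-\mu$. There is $c=c(Y)$ such that $M_k$ carries at least $((2g-1)k-c)/48$ transitive Anosov flows, no two of which are orbit equivalent.
\end{enumerate}
\end{thm}

These results concern two existence problems. The first asks which hyperbolic manifolds with toroidal boundary occur as JSJ pieces of manifolds with transitive Anosov flows. Franks and Williams \cite{FW} built a non-transitive Anosov flow on a gluing of two figure-eight knot exteriors. Barbot and Fenley \cite{BF} asked for transitive examples with atoroidal pieces. B\'eguin, Bonatti and Yu \cite{BBY} supplied many, by gluing hyperbolic plugs along transverse tori, and Paulet \cite{Pau} extended their gluing theorem to quasi-transverse tori.

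The closest earlier work is by Pinsky and Salmoiraghi \cite{PS}. They realize the blocks whose monodromy is a product of Dehn twists in curves transverse to one vector field on the fiber. These include the blocks with fiber of genus one. They deduce that gluings of two figure-eight knot exteriors carry arbitrarily many transitive Anosov flows, answering a question of Yang and Yu \cite{YY}. Theorem~\ref{thm:double} settles the first problem for all fibered hyperbolic links in $S^3$, with no restriction on the genus or on the monodromy.

The second problem asks which closed $3$--manifolds are virtually Anosov. It is usually posed for hyperbolic manifolds (see \cite{Pot}), where B\'eguin, Bonatti, Ma and Yu \cite{BBMY} recently found Anosov flows on large families of surface bundles. Theorem~\ref{thm:main} treats manifolds that have both JSJ tori and hyperbolic pieces. We do not settle the second problem for all such manifolds: our proof needs both the admissibility of the blocks and the lower bound on the twists.

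\medskip

\noindent\textbf{Organization.}
In Section~\ref{sec:steps} we introduce rotating pairs, which consist of a contact form and a flat connection, and we split Theorem~\ref{thm:main} into two steps. The first step, Theorem~\ref{thm:assembly} (Assembly), produces a rotating pair. We construct such pairs on blocks in Section~\ref{sec:blocks}, glue them in Section~\ref{sec:gluing}, and solve the resulting matching equations in Section~\ref{sec:assembly}. The second step, Theorem~\ref{thm:hyperbolicity} (Hyperbolicity), turns a rotating pair into a flow. It is proved in Section~\ref{sec:hyperbolicity}. Section~\ref{sec:doubles} contains the proof of Theorem~\ref{thm:double}.

\medskip

\noindent\textbf{Ingredients taken from earlier work:}
\begin{itemize}
\item Hozoori's characterization of Anosov flows by Reeb fields \cite{Hoz}, which builds on Mitsumatsu's bi-contact structures \cite{Mit}. We reprove the implication that we need as Lemma~\ref{lem:Hozoori}.
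\item The contact forms of Thurston and Winkelnkemper on mapping tori \cite{TW}.
\item The idea of Pinsky and Salmoiraghi \cite{PS} of combining these two with a plane field that rotates in the suspension direction. Lemma~\ref{lem:gluing} is a variant of their gluing theorem.
\item Standard facts about Anosov flows \cite{Doe,FH}.
\item For Theorem~\ref{thm:double}(2) only, the structure theory of tori in Anosov flows \cite{Bar,BF}.
\end{itemize}
Our matching equations resemble the Buyalo--Kobelskii--Neumann equations for graph manifolds \cite{BS}. The way we choose signs in them is a discrete analogue of Clarke's dual action principle \cite{Cla}.

\section{Reduction to two steps}\label{sec:steps}

Let $\alpha$ be a contact form on a compact oriented $3$--manifold $M$, with $\alpha\wedge d\alpha>0$. Let $R$ be a positive multiple of its Reeb field. The plane bundle $\nu=TM/\langle R\rangle$ has the area form $d\alpha$. We equip $\nu$ with a metric having this area form, and with a flat connection $\nabla$ preserving the metric. Let $J$ denote the rotation of $\nu$ by $\pi/2$.

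For a local parallel section $X$ of $\nu$, put
\[
q(X)=d\alpha(X,[R,X]).
\]
This does not depend on the vector field representing $X$. A parallel section is determined locally by one value, so $q$ is a quadratic form on $\nu$. Multiplying $R$ by a positive function multiplies $q$ by the same function.

\begin{defin}
The pair $(\alpha,\nabla)$ is \emph{rotating} if $q$ is positive definite at every point.
\end{defin}

If $(\alpha,\nabla)$ is rotating, then so is its \emph{negative} $(-\alpha,\nabla)$, because both $d\alpha$ and $R$ change sign.

For a closed $1$--form $\eta$, let $\nabla^\eta$ be the flat connection whose local parallel sections are $e^{sJ}X$, where $X$ is parallel for $\nabla$ and $ds=\eta$. Differentiating at a point where $s=0$ shows that its quadratic form is
\begin{equation}\label{eq:shift}
q^\eta(X)=q(X)+\eta(R)|X|^2.
\end{equation}

\begin{thm}[Assembly]\label{thm:assembly}
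For every finite list of admissible blocks there is $k_0$ with the following property. Let $M$ be a gluing of these blocks with all twists $\geq k_0$, in which some gluing torus is nonseparating or is not aligned. Then $M$ or a double cover of $M$ has a rotating pair.
\end{thm}

\begin{thm}[Hyperbolicity]\label{thm:hyperbolicity}
Let $(\alpha,\nabla)$ be a rotating pair on a closed connected $3$--manifold $M$. Then a finite cyclic cover of $M$ carries a transitive Anosov flow. If $\nabla$ has trivial holonomy, then the vector field in $\ker\alpha$ representing any parallel unit section generates a transitive Anosov flow on $M$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Reversing the orientations of all fibers preserves admissibility and changes the sign of every twist. So we may assume that the twists are $\geq k_0$, and apply Theorems~\ref{thm:assembly} and~\ref{thm:hyperbolicity}. If $H_1(M;\Z)=0$, then $M$ has no connected double cover, and every flat $\mathrm{SO}(2)$--connection on $M$ has trivial holonomy.
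\end{proof}

The corollaries need the following supply of blocks.

\begin{lem}\label{lem:examples}
Let $Y$ be a block with monodromy $h\colon F\to F$, and let $\overline F$ be $F$ capped off by discs.
\begin{enumerate}
\item If $h$ is the identity, or has no eigenvalue $1$ on $H_1(\overline F;\R)$, then $Y$ is admissible.
\item If $Y$ is the exterior of a fibered link in $S^3$, then $Y$ is framed. If the link is a knot, then $Y$ is also admissible.
\end{enumerate}
\end{lem}

\begin{proof}
The bundle $V$ is trivial over $\partial Y$, so its Euler class vanishes on the boundary tori.

(1) The case of the identity is immediate. In the other case, let $Z\subset H_1(F;\R)$ be spanned by the boundary circles. The map $h_*-1$ vanishes on $Z$ and is invertible on $H_1(F;\R)/Z=H_1(\overline F;\R)$. Hence its kernel is $Z$ and its image is a complement to $Z$. By the Wang sequence, $Z$ injects into $H_1(Y;\R)$, and $H_2(Y;\R)$ is spanned by the boundary tori.

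(2) Here $H_1(Y;\Z)$ is free and $H_2(Y;\Z)$ is generated by the boundary tori, so the integral Euler class vanishes. With one boundary torus, the condition on the $\lambda_T$ is automatic.
\end{proof}

In Corollary~\ref{cor:knots}, the torus is not aligned and the twists are $k$ and $k'$. The gluing is a homology sphere since $\lambda$ and $\lambda'$ have intersection number $\pm1$. In Corollary~\ref{cor:bundles}, cut the mapping torus along the suspensions of the $c_i$. The blocks do not depend on the $k_i$, and the torus over $c_1$ is nonseparating. All tori are aligned, and both twists at the torus over $c_i$ equal $k_i$, up to a sign that depends only on conventions. Thus both corollaries follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:examples}.

\section{Rotating pairs in blocks}\label{sec:blocks}

We identify each boundary torus with $\R^2/\Z^2$, and we identify classes in $H^1(T;\R)$ with constant $1$--forms.

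\begin{defin}\label{def:standard}
A rotating pair is \emph{standard} at a boundary torus $T$ if there are constant $1$--forms $\sigma_T,\kappa_T$ such that the following hold on a collar $(-\varepsilon,0]\times T$ with first coordinate $r$.
\begin{itemize}
\item We have $\alpha=\sigma_T+r\kappa_T$.
\item If $E$ is a constant vector field on $T$ with $\kappa_T(E)=1$, then $(\partial_r,E)$ is an orthonormal frame of $\nu$.
\item The local parallel unit sections are $\cos\theta\,\partial_r+\sin\theta\,E$, where $d\theta=\sigma_T$.
\end{itemize}
We call $\sigma_T$ the \emph{boundary class} of the pair at $T$.
\end{defin}

With the boundary orientation on $T$, the contact condition gives $\kappa_T\wedge\sigma_T>0$. The negative of a standard pair is standard, with boundary class $-\sigma_T$.

Let $Y$ be a block with fibration $\varphi\colon Y\to\R/\Z$, and put $m=-2\pi\chi(F)>0$. Near each boundary torus we use coordinates $(r,x,t)$, where $\varphi=t$, the $x$--circles represent $\lambda_T$, and $dr\wedge dx$ orients the fibers. All closed $1$--forms on $Y$ will be constant on the collars. Every cohomology class has such a representative.

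\begin{prop}\label{prop:block}
Suppose that the Euler class of $V$ vanishes in $H^2(Y;\R)$. Then there are a vector field $R_0$ with $d\varphi(R_0)=1$, a number $C_0$, and constant forms $\sigma^0_T$ with $\sum_T\sigma_T^0(\lambda_T)=m$, that have the following property. For each closed $1$--form $\eta$ with $\eta(R_0)>C_0$ everywhere, $Y$ has a standard rotating pair with boundary classes $\sigma^0_T+\eta|_T$. If $Y$ is framed, we can arrange that this pair has trivial holonomy whenever $[\eta]\in H^1(Y;2\pi\Z)$.
\end{prop}

\begin{proof}
Choose a metric on $V$ for which $(\partial_r,\partial_x)$ is orthonormal on the collars. By the hypothesis, $V$ has a flat metric connection $\nabla$. If $Y$ is framed, we take one with trivial holonomy. On a collar, the angle $\theta$ from $\partial_r$ to a local parallel section gives a well-defined closed form $d\theta$. After replacing $\nabla$ by $\nabla^{du}$ for a suitable function $u$, we can assume that $d\theta$ is a constant form
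\[
\sigma^0_T=a^0_T\,dx+n^0_T\,dt.
\]

We claim that $\sum_Ta^0_T=m$. For the flat connection on $TF$ defined by a nowhere zero vector field, this is the Poincar\'e--Hopf theorem. Any other flat metric connection on $TF$ differs from that one by a closed $1$--form, whose boundary periods have sum zero. This proves the claim.

Next we follow \cite{TW}. Shrink the collars so that $h$ is the identity on them and their total $dr\wedge dx$ area is less than $m$. Let $\Lambda$ be the set of $1$--forms $\beta$ on $F$ with $d\beta>0$ that equal $(a^0_T+r)\,dx$ on the collars. To see that $\Lambda\neq\emptyset$, extend $dr\wedge dx$ to an area form $\omega$ of total area $m$, and extend the forms $(a^0_T+r)\,dx$ to any form $\beta_0$. By Stokes' theorem and the claim, $\omega-d\beta_0$ has integral zero. Hence it has a primitive vanishing on the collars, which we add to $\beta_0$.

The set $\Lambda$ is convex and $h$--invariant. Interpolating between $\beta\in\Lambda$ and $h^*\beta$ gives a $1$--form on $Y$ that restricts to an element of $\Lambda$ on each fiber. Add to it $w\,d\varphi$, where $w$ is a function equal to $n^0_T$ on the collar of $T$. We obtain a form $\alpha^0$ that equals $\sigma^0_T+r\,dx$ on the collars, and such that $d\alpha^0$ is positive on the fibers.

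Let $R_0$ span the kernel of $d\alpha^0$, with $d\varphi(R_0)=1$. We identify $TY/\langle R_0\rangle$ with $V$. Rescale the metric conformally so that its area form is $d\alpha^0$, and rescale the parallel sections so that they keep unit length. Nothing changes on the collars. Let $q$ be the quadratic form $d\alpha^0(X,[R_0,X])$ determined by $\nabla$.

By compactness, there is $C_0$ such that $\alpha^0(R_0)>-C_0$ and $q(X)>-C_0$ for all unit $X$. Let $\eta$ be closed with $\eta(R_0)>C_0$, and put $\alpha=\alpha^0+\eta$. Then $d\alpha=d\alpha^0$ and $\alpha(R_0)>0$. So $\alpha$ is a positive contact form, and $R_0$ is a positive multiple of its Reeb field. By \eqref{eq:shift}, the pair $(\alpha,\nabla^\eta)$ is rotating. It is standard, with $\kappa_T=dx$ and $\sigma_T=\sigma^0_T+\eta|_T$. If the periods of $\eta$ lie in $2\pi\Z$, then $\nabla^\eta$ has the same holonomy as $\nabla$.
\end{proof}

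For an admissible block we can describe a large family of boundary classes. Let $\B_Y$ be the set of boundary tori of $Y$, and let $\one\in\R^{\B_Y}$ be the vector with all coordinates $1$.

\begin{cor}\label{cor:block}
Let $Y$ be admissible. There are a symmetric matrix $B_Y$ indexed by $\B_Y$ and a number $C$ with the following property. If $a\in\R^{\B_Y}$ satisfies $\sum_Ta_T=m$, and $N\geq C(1+|a|)$, then $Y$ has a standard rotating pair with
\[
\sigma_T(\lambda_T)=a_T,\qquad \sigma_T(\mu_T)=N+(B_Ya)_T.
\]
\end{cor}

\begin{proof}
Let $W=\one^\perp\subset\R^{\B_Y}$. By admissibility, for $w\in W$ there is a closed form $\eta_w$, depending linearly on $w$, with $\eta_w(\lambda_T)=w_T$. Put $n(w)_T=\eta_w(\mu_T)$. Stokes' theorem applied to $\eta_w\wedge\eta_{w'}$ gives $\langle w,n(w')\rangle=\langle w',n(w)\rangle$.

Let $a^0,n^0$ be the vectors from the previous proof. Since $\R^{\B_Y}=W\oplus\R a^0$, we can define a symmetric matrix $B_Y$ by
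\[
\langle w,B_Yw'\rangle=\langle w,n(w')\rangle,\qquad
\langle w,B_Ya^0\rangle=\langle w,n^0\rangle,\qquad
\langle a^0,B_Ya^0\rangle=0
\]
for $w,w'\in W$.

Write $a=a^0+w$. The vector $B_Ya-n^0-n(w)$ is orthogonal to $W$, so it equals $c(a)\one$ for an affine function $c$. Put
\[
\eta=\eta_w+(N+c(a))\,d\varphi.
\]
Then $\sigma_T^0+\eta|_T$ has the required periods. Moreover, $\eta(R_0)\geq N-C'(1+|a|)$ for a constant $C'$ depending only on $Y$. Proposition~\ref{prop:block} applies if $C>C'+|C_0|$.
\end{proof}

\section{Gluing along tori}\label{sec:gluing}

\begin{lem}\label{lem:gluing}
Consider a rotating pair on a possibly disconnected manifold, standard at two boundary tori $T,T'$. Identify $T$ with $T'$ by an orientation-reversing affine map under which $\sigma_T=\sigma_{T'}=\sigma$. Then the glued manifold has a rotating pair that agrees with the given one outside an arbitrarily thin neighborhood of $T$.

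Suppose in addition that $X$ is a parallel unit section whose angle functions on $T$ and $T'$ satisfy $\theta_{T'}=\theta_T+\pi$ modulo $2\pi$. Then $X$ extends to a parallel section across this neighborhood. The vector field in $\ker\alpha$ representing it has a closed orbit isotopic to a curve in $T$ on which $\sigma$ vanishes.
\end{lem}

\begin{proof}
Extend $r$ across $T$, as the negative of the collar coordinate of $T'$. Then $\alpha=\sigma+r\kappa$ for $r\leq0$ and $\alpha=\sigma+r\kappa'$ for $r\geq0$, where $\kappa=\kappa_T$ and $\kappa'=-\kappa_{T'}$. Since the identification reverses orientation, both $\kappa\wedge\sigma$ and $\kappa'\wedge\sigma$ are positive on $T$.

Smooth this broken path of constant forms by convolution with an even bump function supported in $[-\delta,\delta]$. We get a smooth path $\gamma(r)$ that agrees with the broken one for $|r|\geq\delta$. Its derivative $\dot\gamma$ lies in the segment $[\kappa,\kappa']$, so $\dot\gamma\wedge\sigma>0$. Also $\gamma-\sigma=O(\delta)$ for $|r|\leq2\delta$. Define $\alpha=\gamma(r)$. For small $\delta$ we have
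\[
\alpha\wedge d\alpha=dr\wedge\dot\gamma\wedge\gamma>0.
\]

Define vector fields $R(r)$ and $E(r)$, tangent to the tori and constant on each of them, by
\[
\dot\gamma(R)=0,\quad\sigma(R)=1,\qquad\dot\gamma(E)=1,\quad\sigma(E)=0.
\]
Then $R$ is a positive multiple of the Reeb field, and $\dot R=0$ for $|r|\geq\delta$. Let $\ell(r)$ be a positive function equal to $1$ for $|r|\geq2\delta$. Declare the frame $e_1=\ell\partial_r$, $e_2=\ell^{-1}E$ of $\nu$ to be orthonormal, and declare the sections
\[
X=\cos\theta\,e_1+\sin\theta\,e_2,\qquad d\theta=\sigma,
\]
to be parallel. For $r\leq-2\delta$ this frame is the standard frame of $T$. For $r\geq2\delta$ it is the negative of the standard frame of $T'$. Hence the new metric and connection extend the given ones, and the assertion about extending a parallel section follows.

We have $[R,e_1]=-\ell\dot R$ and $[R,e_2]=0$. Therefore
\[
q(X)=\sigma(R)-\ell^2\cos^2\theta\;\dot\gamma(\dot R)=1-\ell^2\cos^2\theta\;\dot\gamma(\dot R).
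\]
This is positive if we choose $\ell$ sufficiently small on $[-\delta,\delta]$.

Finally, $\gamma(r)\wedge\sigma$ changes sign on $[-\delta,\delta]$, so it vanishes at some $r_0$. On $\{r_0\}\times T$ both $e_1$ and $e_2$ lie in $\ker\alpha$. When $\theta$ is globally defined modulo $2\pi$, the circles $\{\theta=\pi/2\}$ in this torus are tangent to $X=e_2$. They are the required closed orbits.
\end{proof}

\section{Assembly}\label{sec:assembly}

\begin{proof}[Proof of Theorem~\ref{thm:assembly}]
Let $Y_v$ be the blocks, with the numbers $m_v$ and matrices $B_v$ of Section~\ref{sec:blocks}. Let $\B$ be the set of all their boundary tori, and let $B=\bigoplus_vB_v$. Define $P$, from vectors indexed by blocks to $\R^\B$, by $(Py)_T=y_v$ for $T\subset\partial Y_v$.

On $Y_v$ we will use a pair from Corollary~\ref{cor:block} or its negative, according to a sign $\epsilon_v$. Record the boundary classes as $A_T=\sigma_T(\lambda_T)$ and $H_T=\sigma_T(\mu_T)$. By Corollary~\ref{cor:block}, the data $(A,H)$ are realized provided that for some vector $y$ we have
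\begin{equation}\label{eq:realize}
H=Py+BA,\qquad (P^{\mathsf T}A)_v=\epsilon_vm_v,\qquad \epsilon_vy_v\geq C(1+|A|).
\end{equation}
Here $C$ is the largest of the constants of the blocks. We must find such data that also match along the gluing tori.

\smallskip

\noindent\textbf{Matching equations.}
Suppose that $T,T'$ are not aligned. Since the identification reverses orientation, there is a single integer $p\neq0$ with $\lambda_{T'}=p(\mu_T-k_T\lambda_T)$ and $\lambda_T=p(\mu_{T'}-k_{T'}\lambda_{T'})$. Evaluating on $\lambda_{T'}$ and $\lambda_T$ shows that $\sigma_T=\sigma_{T'}$ is equivalent to
\begin{equation}\label{eq:unaligned}
H_T=k_TA_T+\tfrac1pA_{T'},\qquad H_{T'}=k_{T'}A_{T'}+\tfrac1pA_T.
\end{equation}

Suppose that $T,T'$ are aligned. Then $\lambda_{T'}=\rho\lambda_T$ and $\mu_{T'}=-\rho(\mu_T-k_T\lambda_T)$ for some $\rho=\pm1$. For $s=\pm1$, the equality $\sigma_T=-\rho s\,\sigma_{T'}$ is equivalent to
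\begin{equation}\label{eq:aligned}
A_{T'}=-sA_T,\qquad H_T-sH_{T'}=k_TA_T.
\end{equation}
We take $s=1$ at every aligned torus, with one exception. If all tori are aligned, we take $s=-1$ at one nonseparating torus.

It suffices to solve \eqref{eq:realize}, \eqref{eq:unaligned} and \eqref{eq:aligned}. Indeed, we then have $\sigma_T=\tau\sigma_{T'}$ at each gluing torus, for a sign $\tau$. These signs define a possibly disconnected double cover of $M$, made of two copies of each block, whose sheets are exchanged across the tori with $\tau=-1$. Put our pair on one copy of $Y_v$ and its negative on the other. All boundary classes now agree, and Lemma~\ref{lem:gluing} applies.

We rewrite the equations in matrix form. Let $\E$ have one element for each aligned torus and two elements, one for each side, for each of the other tori. For $u\in\R^\E$ define $A=Iu\in\R^\B$ as follows. An aligned torus $e$ gives $A_T=u_e$ and $A_{T'}=-su_e$. A side $T$ of any other torus gives $A_T=u_T$. Then \eqref{eq:unaligned} and \eqref{eq:aligned} say that $A=Iu$ for some $u$, and
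\[
I^{\mathsf T}H=(K_0+K_1)u.
\]
Here $K_0$ is diagonal with the twists as entries. The symmetric matrix $K_1$ contains the entries $1/p$ and has norm at most $1$. Put
\[
D=I^{\mathsf T}P,\qquad K=K_0+K_1-I^{\mathsf T}BI,\qquad z_v=\epsilon_vm_v.
\]
It remains to find $\epsilon$, $y$ and $u$ such that
\begin{equation}\label{eq:system}
Dy=Ku,\qquad D^{\mathsf T}u=z,\qquad \epsilon_vy_v\geq C(1+2|u|).
\end{equation}

Each coordinate of $Dy$ has the form $y_v-sy_w$ (at an aligned torus) or $y_v$ (at a side of any other torus). Since $M$ is connected, our choice of the signs $s$ makes $D$ injective. We also have $\|K-K_0\|\leq b$, where $b=1+2\|B\|$ depends only on the blocks. Assume $k_0\geq2b$. Then the symmetric matrix $K$ has all eigenvalues $\geq k_0/2$, and
\[
L=D^{\mathsf T}K^{-1}D
\]
is positive definite. For every choice of signs, the two equations in \eqref{eq:system} have the solution $y=L^{-1}z$, $u=K^{-1}Dy$.

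\smallskip

\noindent\textbf{Choice of signs.}
Choose $\epsilon$ maximizing $\langle z,L^{-1}z\rangle$. Changing the sign of one coordinate $z_v$ changes this quantity by
\[
-4z_vy_v+4z_v^2(L^{-1})_{vv},
\]
which must be $\leq0$. By the Cauchy--Schwarz inequality, $(L^{-1})_{vv}\geq1/L_{vv}$. Each column of $D$ has norm at most $|\B|$, so $L_{vv}\leq2|\B|^2/k_0$. Consequently
\begin{equation}\label{eq:ylarge}
\epsilon_vy_v\geq\frac{m_v}{L_{vv}}\geq\frac{m_vk_0}{2|\B|^2}.
\end{equation}

\smallskip

\noindent\textbf{Bound on $u$.}
Let $(y^0,u^0)$ solve $Dy^0=K_0u^0$ and $D^{\mathsf T}u^0=z$. We claim that $|u^0_e|\leq\sum_vm_v$ for every $e\in\E$.

Suppose that $u^0_e\neq0$. For $c\geq0$, let $\psi(t)$ be the sign of $t$ if $|t|>c$, and $0$ otherwise. Put $w_v=\psi(y^0_v)$. The function $\psi$ is odd and nondecreasing. Hence each coordinate of $Dw$ is zero or has the sign of the corresponding coordinate of $Dy^0$, and thus of $u^0$. Any two distinct real numbers are distinguished by some such $\psi$, so we can choose $c$ with $(Dw)_e\neq0$. Since $Dw$ is integral,
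\[
|u^0_e|\leq\langle Dw,u^0\rangle=\langle w,z\rangle\leq\sum_vm_v,
\]
as claimed.

Now let $d=u-u^0$. Then $D^{\mathsf T}d=0$, so $d$ is orthogonal to both $Ku=Dy$ and $K_0u^0=Dy^0$. Therefore
\[
k_0|d|^2\leq\langle d,K_0d\rangle=\langle d,(K_0-K)u\rangle\leq b\,|d|\,|u|.
\]
Thus $|d|\leq|u|/2$, and
\[
|u|\leq2|u^0|\leq2|\B|^{1/2}\sum_vm_v.
\]
This bound depends only on the blocks. By \eqref{eq:ylarge}, the inequality in \eqref{eq:system} holds once $k_0$ is sufficiently large.
\end{proof}

\section{Hyperbolicity}\label{sec:hyperbolicity}

We use the following standard criterion \cite{Doe}. Let $X$ be a nowhere zero vector field on a closed manifold $M$. If the linear flow induced on $TM/\langle X\rangle$ is hyperbolic, then the flow of $X$ is Anosov.

\begin{lem}[{compare \cite{Hoz}}]\label{lem:Hozoori}
Let $\alpha$ be a contact form on a closed $3$--manifold, with Reeb field $R$. Let $X$ be a vector field in $\ker\alpha$ with $d\alpha(X,[R,X])>0$ everywhere. Then the flow of $X$ is Anosov.
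\end{lem}

\begin{proof}
Choose a vector field $Z$ in $\ker\alpha$ with $d\alpha(X,Z)=1$. Modulo $X$ we have
\[
[R,X]\equiv bZ,\qquad[X,Z]\equiv-R+cZ,
\]
for functions $b>0$ and $c$. Hence the induced linear flow acts on vectors $uR+vZ$ by
\[
\dot u=v,\qquad\dot v=bu-cv.
\]
The slope $\zeta=v/u$ satisfies $\dot\zeta=b-c\zeta-\zeta^2$. For small $\delta>0$, the right side is everywhere positive at $\zeta=\pm\delta$ and everywhere negative at $\zeta=\pm1/\delta$. So the cone field $\delta\leq\zeta\leq1/\delta$ is strictly invariant in forward time, and the cone field $-1/\delta\leq\zeta\leq-\delta$ is strictly invariant in backward time. Since $(\log|u|)^{\displaystyle\cdot}=\zeta$, vectors in these cones grow exponentially in forward and in backward time, respectively. Thus the linear flow is hyperbolic.
\end{proof}

The next proof uses the following standard facts (see \cite{FH}). Anosov flows are structurally stable, with orbit equivalences close to the identity. A non-transitive Anosov flow has a basic set that is an attractor and not a repeller, and attractors are unions of weak unstable leaves. In dimension $3$, weak unstable leaves in the universal cover have exponential area growth and admit no closed transversals.

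\begin{lem}\label{lem:transitive}
Let $X$ be a vector field on a closed connected oriented $3$--manifold $M$. If $X$ is joined to $-X$ by a $C^1$--continuous path of Anosov vector fields, then the flow of $X$ is transitive.
\end{lem}

\begin{proof}
Structural stability along the path gives a homeomorphism $g$ of $M$, homotopic to the identity, that takes orbits of $X$ to orbits of $X$ and reverses their direction. It has a lift $\widetilde g$ to the universal cover $\widetilde M$ that moves points by at most some distance $d$.

Suppose that $X$ is not transitive, and let $\Omega$ be an attractor that is not a repeller. Choose a compact trapping neighborhood $U$ of $\Omega$, whose boundary is a surface transverse to $X$ and whose maximal invariant set is $\Omega$. The components of $\partial U$ are tori, since the weak unstable foliation induces a foliation on them. The basic set $g(\Omega)$ is a repeller, so it differs from $\Omega$ and is disjoint from $U$.

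Let $\Pi\subset\widetilde M$ be a weak unstable leaf over $\Omega$. Then $\Pi$ lies over the interior of $U$, while $\widetilde g(\Pi)$ lies over $M-U$. Both are connected, and every component of the preimage of $\partial U$ separates $\widetilde M$. Hence one such component $\widetilde T$ separates $\Pi$ from $\widetilde g(\Pi)$. It follows that $\Pi$ lies in the closed $d$--neighborhood of $\widetilde T$.

The stabilizer of $\widetilde T$ is a quotient of $\Z^2$ and acts cocompactly on this neighborhood. Cover the neighborhood by the translates of finitely many foliation charts. A ball of radius $t$ in $\Pi$ is then covered by $O(t^2)$ charts. Since there are no closed transversals, $\Pi$ meets each chart in at most one plaque. So $\Pi$ has at most quadratic area growth, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyperbolicity}]
Suppose first that $\nabla$ has trivial holonomy, and let $X$ be a parallel unit section. Identify $\nu$ with $\ker\alpha$. The sections $e^{sJ}X$ with $s\in[0,\pi]$ are parallel, so by Lemma~\ref{lem:Hozoori} each of them generates an Anosov flow. They join $X$ to $-X$, and Lemma~\ref{lem:transitive} gives transitivity.

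In general, the holonomy of $\nabla$ is a homomorphism $H_1(M;\Z)\to\mathrm{SO}(2)$. There are arbitrarily small closed forms $\eta$ for which the holonomy of $\nabla^\eta$ has finite order on a set of generators, and hence has finite cyclic image. By \eqref{eq:shift}, the pair $(\alpha,\nabla^\eta)$ is still rotating when $\eta$ is small. Apply the first case to the cover on which this holonomy is trivial.
\end{proof}

\section{Doubles}\label{sec:doubles}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
(1) Apply Proposition~\ref{prop:block} with $\eta=2\pi N\,d\varphi$, for a large integer $N$. We obtain a standard rotating pair with a parallel unit section $X$. On each boundary torus $T$, the angle of $X$ is a nonconstant affine map $\theta\colon T\to\R/2\pi\Z$. Choose affine coordinates $(x_1,x_2)$ on $T=\R^2/\Z^2$ in which $\theta=2\pi jx_1$, with $j\neq0$ an integer. Glue $T$ to the same torus of a second copy of $Y$ by
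\[
(x_1,x_2)\mapsto\Big(x_1+\frac1{2j},\,-x_2\Big).
\]
This map reverses orientation, preserves $\sigma_T=d\theta$ and adds $\pi$ to $\theta$. By Lemma~\ref{lem:gluing}, the closed manifold has a rotating pair with a global parallel section. Theorem~\ref{thm:hyperbolicity} completes the proof.

(2) Here $m=2\pi(2g-1)$. By Proposition~\ref{prop:block}, there is $i_0$ such that for each integer $i\geq i_0$ the block $Y$ has a standard rotating pair with trivial holonomy and with
\[
\sigma(\lambda)=2\pi(2g-1),\qquad\sigma(\mu)=2\pi i.
\]
Use the pair with parameter $i$ on one copy of $Y$, and the pair with parameter $i'$ on the other. The boundary classes agree in $M_k$ exactly when $i+i'=(2g-1)k$. Composing the gluing map with a translation does not change $M_k$, and it lets us match the angles of the parallel sections.

Thus for each $i$ with $i_0\leq i\leq(2g-1)k-i_0$, Lemma~\ref{lem:gluing} and Theorem~\ref{thm:hyperbolicity} give a transitive Anosov flow on $M_k$. It has a closed orbit isotopic to a curve of slope $i\lambda-(2g-1)\mu$ on the JSJ torus $T$. These slopes are distinct for distinct $i$.

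For a given Anosov flow, at most two slopes on an incompressible torus have a multiple that is freely homotopic to a closed orbit \cite{Bar}, \cite[\S5]{BF}. Every homeomorphism of $M_k$ preserves $T$ up to isotopy. By Mostow rigidity, those that also preserve its sides act on $H_1(T;\Z)$ through a finite group, which has order at most $12$. Hence each slope has at most $24$ images under homeomorphisms of $M_k$. An orbit equivalence class therefore accounts for at most $48$ values of $i$, and the assertion holds with $c=2|i_0|$.
\end{proof}

\end{document}
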